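\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\Smin}{{\mathcal S}_{\min}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Geometric Limits of Complex Patterns: Length and Winding of Spiral Arms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spiral arms in stripe patterns can be characterized by their arclength
$\cS$ and their winding number $\cW$. The Archimedean spiral has been
taken to mark the limit of the possible pairs $(\cS,\cW)$. We determine
this limit exactly. For stripes with spacing at least $\lambda$ and
radius of curvature at least $\lambda/2$ we obtain the smallest
arclength in closed form for every $\cW$, without assuming convexity or
symmetry. For positive integer $\cW$ it equals
$\lambda[\pi\cW(\cW+1)/2+\cW]$, which is asymptotically only one half of
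the Archimedean value. It is attained by a double scroll with two
cores. The Archimedean law holds to leading order for the winding about
a single core, for which the exact optimum is a spiral made of
semicircles. We also obtain sharp bounds for the closed contours of
components with variable width. They imply that an exponential tail in
the distribution of the arclength forces at least Gaussian decay in the
distribution of the winding number.
\end{abstract}

\maketitle

{\bf A stripe that is to wind many times has to be long, because it
must make its way around its own earlier turns. This constraint shapes
the statistics of spirals in disordered patterns, whatever dynamics
produces them. So far it has been described by a comparison with the
spiral of Archimedes. Here the shortest stripe with a given winding is
found exactly. It is rolled up at both ends, and it can wind further
than an Archimedean spiral of equal length by a factor approaching
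$\sqrt2$. The result provides a reference curve for measured patterns
and a way to tell one spiral core from two.}

\section{Introduction}

Many systems far from equilibrium form stripes with a well-defined
wavelength, and these stripes often curl into spirals. A prominent
example is spiral defect chaos in Rayleigh-B\'enard convection
\cite{Morris,BPA}, in which spirals of very different sizes continually
appear and disappear. This state has been quantified by counting
spirals \cite{EckeHu}, through the local wavevector \cite{Egolf}, and
through the homology and the persistent homology of the patterns
\cite{Krishan,Kramar}.

The geometry of individual spiral arms was made accessible by Riecke
and Madruga \cite{RM}. They extract the arms from contour lines and
assign to each an arclength $\cS$ and a winding number $\cW$, the net
rotation of the tangent in units of $2\pi$. To interpret the joint
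distribution of these quantities they argued that, at a fixed wavelength
$\lambda$, the winding should not exceed that of an equally long
Archimedean spiral,
\be
\cS_A=\frac{\lambda}{4\pi}\left[\phi\sqrt{1+\phi^2}
+{\rm arsinh}\,\phi\right],\quad \phi=2\pi|\cW|.
\label{e:archi}
\ee
This curve, which grows like $\pi\lambda\cW^2$, fitted the edge of their
data well. It was subsequently used as the reference for non-Boussinesq
convection \cite{MR}. To our knowledge, it has been neither proved nor
replaced by a proven limit.

In geometry the corresponding constraint is known as thickness or reach
\cite{Federer,Litherland,Gonzalez}. For thick space curves there are a
theory of length-critical shapes \cite{Cantarella} and estimates relating
curvature and packing \cite{Buck}, and the longest thick curves on a
sphere are known for a sequence of thicknesses \cite{Gerlach}. Planar
spirals arise in the packing of elastic wires \cite{Boue,Mugnai}, where
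the bending energy is minimized inside a container. These works do not
give the shortest thick arc with a prescribed net rotation.

In this paper we solve that problem. Writing $|\cW|=n+f$ with integer
$n$ and $0\le f<1$, we show that the minimal arclength is
\be
\Smin(\cW)=\lambda\left[\pi(n+1)\left(\frac n2+f\right)+n+R(f)\right],
\label{e:Smin}
\ee
where $R(f)=0$ for $f\le\frac12$ and $R(f)=1-\sin\pi f$ for $f>\frac12$.

The tools are developed in Sec.~\ref{s:method}. In
Sec.~\ref{s:analysis} we first find the shortest arc that winds about a
single core. We then prove (\ref{e:Smin}), construct the arcs that
attain it, and compare it with (\ref{e:archi}). Finally we extend the
result to the contour lines from which $\cS$ and $\cW$ are measured and
give consequences for the distribution functions. Conclusions follow in
Sec.~\ref{s:conclusion}.

\section{Method}
\label{s:method}

Our aim is to convert winding into distance. A stripe that winds about
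a point has to cross certain line segments repeatedly, and each crossing
takes up one wavelength. The difficulty is that the stripe may meander
arbitrarily in between. In all derivations we choose units with
$\lambda=2$. We write $e(\varphi)=(\cos\varphi,\sin\varphi)$ and
$x_+=\max(x,0)$.

We represent a stripe segment by its center line. This is a simple arc
$\gamma(s)$, $0\le s\le\cS$, parametrized by arclength, with end points
$p=\gamma(0)$ and $q=\gamma(\cS)$ and tangent $\gamma'(s)=e(\theta(s))$.
Its winding number is $\cW=[\theta(\cS)-\theta(0)]/2\pi$. We call the arc
{\it thick} if
\be
\begin{aligned}
|\theta(s)-\theta(t)|&\le|s-t| &&\text{for all } s,t,\\
|\gamma(s)-\gamma(t)|&\ge2 &&\text{for } |s-t|\ge\pi .
\end{aligned}
\label{e:thick}
\ee
Thus, the radius of curvature is at least $\lambda/2$, and distinct
turns are at least one wavelength apart. For a stripe of width
$\lambda/2$ with a semicircular tip, the winding number of \cite{RM},
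measured from the apex of the tip, is that of the center line. The two
arclengths differ by the constant $\pi\lambda/8$. Stripes of variable
width are treated in Sec.~\ref{s:analysis}.

The {\it reach} of a closed set is the largest $\rho$ such that every
point at a distance less than $\rho$ from the set has a unique nearest
point in it. We use two known results. First \cite{BLW}, a closed set
has reach at least $\rho$ if and only if any two of its points at a
distance $d<2\rho$ are joined within the set by a path of length
\be
l\le2\rho\arcsin(d/2\rho).
\label{e:reach}
\ee
Second (Theorem 4.8 of \cite{Federer}), the nearest point depends
continuously on position within the reach. If the reach exceeds 1, a
unit step from the set along any normal ends at distance exactly 1 from
the set. At the end point $p$ of an arc the normals are all $u$ with
$u\cdot\gamma'(0)\le0$.

An arc is thick exactly if its reach is at least 1. Indeed, the first
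condition in (\ref{e:thick}) implies, by projection on the tangent at
the midpoint, that a subarc of length $l<\pi$ has a chord of at least
$2\sin(l/2)$. With the second condition this gives (\ref{e:reach}).
Conversely, (\ref{e:reach}) gives the second condition and the same
chord bound. By the parallelogram identity the chord bound yields
$|\gamma(s+l)+\gamma(s-l)-2\gamma(s)|^2\le4l^2-4\sin^2l\le4l^4/3$, so
that $\gamma'$ is Lipschitz. The expansion $l-\theta'^2l^3/24+o(l^3)$ of
the chord then gives $|\theta'|\le1$ almost everywhere.

To prove lower bounds we may enlarge the arc by a factor $1+\epsilon$
and let $\epsilon\to0$ at the end. We therefore assume in these proofs
that its reach exceeds 1. By (\ref{e:reach}) the same then holds for all
subarcs.

As in Hopf's proof of the theorem of turning tangents \cite{Hopf}, let
$A(s,t)$, $s\le t$, be the continuous angle of the chord
$\gamma(t)-\gamma(s)$, with $A(s,s)=\theta(s)$. It splits the winding
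number into the windings about the two ends, $\cW=\cW_p+\cW_q$, with
\be
\cW_p=\frac{A(0,\cS)-\theta(0)}{2\pi},\quad
\cW_q=\frac{\theta(\cS)-A(0,\cS)}{2\pi}.
\label{e:split}
\ee
For a point $\zeta$ off the arc let $\omega(\zeta)$ be the net angle
swept by $\gamma(s)-\zeta$ as $s$ runs from 0 to $\cS$. This is the
branch of $\arg[(q-\zeta)/(p-\zeta)]$ that vanishes at infinity. It
jumps by $2\pi$ across $\gamma$, the larger value being on the left.

The method consists of three steps. The first one bounds how fast
$\omega$ can change.

{\it (a) Let $\zeta_0$ and $\zeta_1$ have distance at least 1 from
$\gamma$, and let the segment between them avoid $p$ and $q$. If
$\tilde\omega$ is the continuous branch of $\arg[(q-\zeta)/(p-\zeta)]$
along this segment with $\tilde\omega(\zeta_0)=\omega(\zeta_0)$, then}
\be
|\tilde\omega(\zeta_1)-\omega(\zeta_1)|\le\pi|\zeta_1-\zeta_0|.
\label{e:count}
\ee

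By Sard's theorem an arbitrarily small translation makes the segment
transverse to $\gamma$, so it suffices to treat that case. The left side
is then $2\pi|I|$, where $I$ is the signed number of crossings. Consider
two crossings that are neighbors on the segment and less than 2 apart.
They are the ends of a subarc $\gamma([s,t])$ with $t-s<\pi$. For
$s\le v\le t$,
\begin{align*}
\gamma'(v)\cdot[\gamma(t)-\gamma(s)]&\ge\int_s^t\cos(v'-v)\,dv'\\
&=\sin(t-v)+\sin(v-s)>0 .
\end{align*}
The subarc is therefore a graph over its chord. It does not meet the
chord in between, so the two crossings have opposite signs. Hence
neighbors of equal sign are at least 2 apart. If $I\ne0$ there are at
least $|I|-1$ such pairs of neighbors. Adding the distance 1 at either
end gives $|\zeta_1-\zeta_0|\ge2|I|$, which is (\ref{e:count}).

By itself (\ref{e:count}) is not sufficient, since crossings that belong
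to different cores can cancel. The second step finds a gap up to which
the count can be trusted. Fix an angle $\vartheta$, take $e(\vartheta)$
as the $x$-direction, and measure $\theta$ and $A$ from $\vartheta$. Put
$\theta_1=-\theta(0)$ and define the {\it pole} $z=p+u$ by
\be
u=\begin{cases}(\sin\theta_1,\cos\theta_1)&\text{if }\cos\theta_1>0,\\
(1,0)&\text{otherwise.}\end{cases}
\label{e:pole}
\ee
In the first case $u$ is the left unit normal of the arc at $p$. In both
cases $u\cdot\gamma'(0)\le0$, so $z$ has distance 1 from $\gamma$. Let
$j_1$ be the integer with $-\pi/2<\theta_1-2\pi j_1\le3\pi/2$. Then
\be
g(\theta_1)=2j_1+u_x,\qquad
g(\varphi)\equiv\int_0^\varphi(\cos\varphi')_+\,d\varphi' .
\label{e:g}
\ee

Let $z'$ be a point to the right of $z$ on the same horizontal line,
with $|z'-q|\le1$, such that the polygonal path $\sigma=pzz'q$ is simple.
We require that $q$ lie either below that line, or on it and not to the
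left of $z'$; the case $z'=q$ is allowed. We also require that the angle
of $q-\zeta$, continued from $A(0,\cS)$ as $\zeta$ moves from $p$ to $z$,
end in $(-\pi,\pi)$. Denote by $\omega_\sigma$ the angle swept by
$\sigma$, and by $\omega_\sigma^+$ its limit on $\sigma$ from the left.

{\it (b) There is a point $\zeta_0\in[z,z']$ that has distance at least 1
from $\gamma$ and satisfies
$\omega(\zeta_0)\le\omega_\sigma^+(\zeta_0)$. Every such point obeys}
\be
|\zeta_0-z|\ge2j_1 .
\label{e:gap}
\ee

A simple arc does not separate the plane, so some path from infinity to
$z$ avoids $\gamma$. We push each point of this path that is closer than
1 to $\gamma$ straight away from its nearest point until its distance is
1. This gives a continuous path, still ending at $z$, that keeps a
distance of at least 1 from $\gamma$. Let $\zeta_0$ be its first point on
$\sigma$. It lies in $[z,z']$, because the rest of $\sigma$ is closer than
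1 to $p$ or $q$. Before $\zeta_0$ the functions $\omega$ and
$\omega_\sigma$ agree along the path, since they are continuous branches
of the same angle and vanish at infinity. Thus $\omega(\zeta_0)$ is one
of the two one-sided limits of $\omega_\sigma$, which are
$\omega_\sigma^+$ and $\omega_\sigma^+-2\pi$. This proves existence.

For $\zeta\in[z,z']$, $\zeta\ne q$, let $a(\zeta)\in[-\pi,0)$ and
$b(\zeta)\in(-\pi,0]$ be the angles of $p-\zeta$ and $q-\zeta$. The three
legs of $\sigma$ contribute $-\pi-a$, $\pi$, and $b$ to
$\omega_\sigma^+$, so $\omega_\sigma^+=b-a$. To compute $\omega(z)$,
consider $\gamma(s)-p-\epsilon u$ for $0\le s\le\cS$ and
$0\le\epsilon\le1$. This vector vanishes only at $s=\epsilon=0$, and near
that corner it has a positive component along $\gamma'(0)-u$. Its angle
therefore has a continuous branch that equals $A(0,s)$ for $\epsilon=0$
and differs by at most $\pi/2$ from $\theta(0)$ for $s=0$. By
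(\ref{e:pole}) the value for $s=0$ is $a(z)-2\pi j_1$. At $s=\cS$,
$\epsilon=1$ the branch equals $b(z)$ by our requirement. Hence
$\omega(z)=b(z)-a(z)+2\pi j_1$, and the continuation from $z$ along the
segment is $\tilde\omega=\omega_\sigma^++2\pi j_1$. It follows that
$\tilde\omega(\zeta_0)-\omega(\zeta_0)\ge2\pi j_1$, and (\ref{e:count})
gives (\ref{e:gap}).

The third step selects a point at which to cut the arc in two.

{\it (c) Suppose $|A(0,\cS)|<\pi/2$, and let $\Lambda$ be a vertical
line, transverse to $\gamma$, with $p$ on its left and $q$ on its right.
Then there is a $t_*$ with $\gamma(t_*)\in\Lambda$ and}
\be
|A(0,t_*)|<\pi/2,\qquad |A(t_*,\cS)|<\pi/2 .
\label{e:cut}
\ee

We use the standard removal of innermost bigons \cite{Farb}. The $2m+1$
crossings divide $\gamma$ into two terminal pieces and $m$ returning
pieces on either side. Each returning piece bounds a region together with
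a chord on $\Lambda$. Suppose $m\ge1$ and each of these regions contains
$p$ or $q$. Then the regions on either side are nested, and both terminal
pieces meet $\Lambda$ at the middle one of the $2m+1$ points. The two
terminal pieces would make up all of $\gamma$, which contradicts $m\ge1$.

Hence some region contains neither $p$ nor $q$. An innermost such region
has no other crossing on its chord, and its boundary piece can be pushed
across $\Lambda$. This keeps the arc simple and removes two crossings. At
each remaining crossing $t$ it preserves the angle $A(0,\cS)-A(0,t)$
swept by the later part about $p$, and the angle $A(t,\cS)-A(0,\cS)$
swept by the earlier part about $q$. We repeat until a single crossing
$t_*$ is left. The later part then lies to the right of $p$ and the
earlier part to the left of $q$, which gives (\ref{e:cut}).

\section{Geometric Analysis of Spiral Arms}
\label{s:analysis}

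We begin with the winding about a single core. Let
$c=p+e(\theta(0)+\pi/2)$ and $N(\chi)=e(\theta(0)+\chi-\pi/2)$, and set
$c_k=c$ for odd $k$ and $c_k=p$ for even $k$. The classical two-center
spiral of drafting is
\be
\Gamma(\chi)=c_k+kN(\chi),\qquad (k-1)\pi\le\chi\le k\pi,
\label{e:twocenter}
\ee
with $k=1,2,\dots$. It consists of semicircles of radii $1,2,\dots$,
its tangent rotates by $\chi$, and its length is
\be
F(\chi)=\sum_{k\ge0}(\chi-k\pi)_+ .
\label{e:F}
\ee

The same two centers define a {\it core angle} $\chi(t)$ for any thick
arc. Let $\alpha(t)=A(0,t)-\theta(0)$. If
$(k-\frac32)\pi\le\alpha(t)\le(k-\frac12)\pi$ for an integer $k$, we
define $\chi(t)\in[(k-1)\pi,k\pi]$ by
\be
\gamma(t)-c_k=r(t)N(\chi(t)),\qquad r(t)>0 .
\label{e:chi}
\ee
The arc avoids the open unit disk about $c$. The two definitions on the
line through $p$ and $c$ therefore agree, and $\chi$ is locally Lipschitz
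for $t>0$, with $\chi\to0$ as $t\to0$. Our first result is the following.

{\it Every thick arc satisfies
\be
t\ge F(\chi(t))\quad\text{for all }0<t\le\cS,
\label{e:single}
\ee
and the two-center spiral gives equality.}

To prove it, suppose $(k-1)\pi<\chi(t)<k\pi$ with $k\ge1$. We apply (b)
to the subarc $\gamma([0,t])$, with $e(\vartheta)=N(\chi(t))$,
$\theta_1=\chi(t)-\pi/2$, and $z'=\gamma(t)$. For odd $k$ the pole is
$z=c$, and $k=2j_1+1$. For even $k$ it is $z=p+N(\chi(t))$, and
$k=2j_1+2$. In the even case $r\ge2$, because the arc avoids the open
unit disk about $z$. In both cases $z'$ is thus to the right of $z$, and
by (\ref{e:chi}) the continued angle in (b) ends at 0.

The point $\zeta_0$ has distance at least 1 from $\gamma(t)$, so
$|\gamma(t)-z|\ge2j_1+1$. For either parity this means $r(t)\ge k$.
Consequently $|\chi'|\le1/k$, while $F'=k$. Where $\chi<0$ the function
$F(\chi(t))$ vanishes. On the set where $\chi$ is a multiple of $\pi$ its
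derivative vanishes almost everywhere. Integrating $dF(\chi(t))/dt\le1$
yields (\ref{e:single}). That $\Gamma$ is thick is verified below.

The segment $pc$ subtends an angle of less than $\pi/2$ at $\gamma(t)$,
so $\chi\ge\alpha$. Moreover, $F(\chi)\ge\chi^2/2\pi+\chi/2$ for
$\chi\ge0$. Reflecting or reversing the arc as needed, we obtain
\be
\cS\ge\pi\lambda\,|\cW_i|\left(|\cW_i|+\tfrac12\right),\qquad i=p,q .
\label{e:tip}
\ee
The Archimedean growth $\pi\lambda\cW^2$ is thus correct for the winding
about either end. For the rotation of the tangent, however, both ends
contribute, and we arrive at our main result.

{\it A thick arc with arclength $\cS>0$ and winding number $\cW$ exists
if and only if}
\be
\cS\ge\Smin(\cW).
\label{e:main}
\ee

We first prove necessity. By reflection we may take $\cW\ge0$. Let
$d=|q-p|$. If $d\le2$, then (\ref{e:reach}) gives $\cS\le\pi$. Hence
$\cW\le\frac12$ and $\cS\ge2\pi\cW=\Smin(\cW)$. We therefore assume $d>2$.

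For a direction $\vartheta$ put $\theta_1=\vartheta-\theta(0)$ and
$\theta_2=\theta(\cS)-\vartheta$, so that $\theta_1+\theta_2=2\pi\cW$. We
choose $\vartheta$ within $\pi/6$ of $A(0,\cS)$ such that
\be
d\sin[A(0,\cS)-\vartheta]=(\cos\theta_1)_+-(\cos\theta_2)_+ .
\label{e:choice}
\ee
This is possible by continuity. The left side runs from $d/2>1$ to
$-d/2<-1$, while the right side stays in $[-1,1]$. We adopt the
coordinates of step (b) and write $X=q_x-p_x>0$.

Reflecting the arc in a vertical line and reversing its orientation
interchanges $p$ with $q$ and $\theta_1$ with $\theta_2$. It preserves
the values of $\omega$ at corresponding points. Through this symmetry
(\ref{e:pole}) defines a second pole $z'=q+u'$, with
$u'=(-\sin\theta_2,\cos\theta_2)$ if $\cos\theta_2>0$ and $u'=(-1,0)$
otherwise. It also defines an integer $j_2$ with
$g(\theta_2)=2j_2-u'_x$.

By (\ref{e:choice}) the two poles have the same height, $z'-z=(\mu,0)$.
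Here $\mu>0$, since otherwise $0<X\le(u-u')_x$ and hence
$d\le|u-u'|\le2$. The closed unit disks about $p$ and $q$ are disjoint,
so $pzz'q$ is simple. The angle of $q-\zeta$ changes by less than $\pi/6$
as $\zeta$ moves from $p$ to $z$. Step (b) therefore applies, and by the
symmetry it applies from both ends with the same point $\zeta_0$. This
gives $\mu\ge2j_1+2j_2$, or, with (\ref{e:g}),
\be
X\ge g(\theta_1)+g(\theta_2).
\label{e:separation}
\ee
Thus the two cores are held apart by the turns that surround them.

Next we account for the length of these turns. From (\ref{e:choice}),
\begin{align*}
X^2&>4-[(\cos\theta_1)_+-(\cos\theta_2)_+]^2\\
&\ge[(\sin\theta_1)_++(\sin\theta_2)_+]^2,
\end{align*}
where the second line is the triangle inequality for two vectors of
length at most 1. By Sard's theorem there is then a transverse vertical
line $x=\xi$ with
$$
p_x+(\sin\theta_1)_+<\xi<q_x-(\sin\theta_2)_+ .
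$$
Let $t_*$ be the crossing provided by (c). Define
$H(\varphi)=F(\varphi)-(\sin\varphi)_+$ for $\varphi>0$ and $H=0$
otherwise. We claim that
\be
t_*\ge H(\theta_1)+\xi-p_x .
\label{e:half}
\ee

For $\theta_1\le0$ this is evident. Otherwise let
$(k-1)\pi<\theta_1\le k\pi$. The center $c_k$ has the $x$-coordinate
$p_x+(\sin\theta_1)_+<\xi$, and (\ref{e:cut}) gives
$\alpha(t_*)>\theta_1-\pi/2$. Hence either $\chi(t_*)\ge k\pi$, or
(\ref{e:chi}) holds at $t_*$ with this $k$. In the latter case the
$x$-component of (\ref{e:chi}) shows that $\sin(\chi(t_*)-\theta_1)>0$.
In both cases $\chi(t_*)\ge\theta_1$, so $\chi(t_1)=\theta_1$ for some
$t_1\le t_*$. The point $\gamma(t_1)$ lies on the vertical through $c_k$.
Therefore $t_*-t_1\ge\xi-p_x-(\sin\theta_1)_+$, while
$t_1\ge F(\theta_1)$ by (\ref{e:single}). This proves (\ref{e:half}).

By the symmetry, $\cS-t_*\ge H(\theta_2)+q_x-\xi$. Adding this to
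(\ref{e:half}) and using (\ref{e:separation}) we find
\be
\cS\ge G(\theta_1)+G(\theta_2).
\label{e:GG}
\ee
Here $G=H+g$ for $\varphi\ge0$, and $G(\varphi)=\varphi\le g(\varphi)$
for $\varphi\le0$. On the $k$-th half turn,
\be
G'\big((k-1)\pi+\varphi\big)=k+(-\cos\varphi)_+,\quad0\le\varphi\le\pi ,
\label{e:Gprime}
\ee
which increases from $k$ to $k+1$. Since $G'=1$ for negative arguments,
$G$ is convex, and (\ref{e:GG}) gives $\cS\ge2G(\pi\cW)$. Integrating
(\ref{e:Gprime}) shows that $\lambda G(\pi|\cW|)$ is the function
(\ref{e:Smin}). This proves necessity. It also shows that $\Smin$ is
convex.

For sufficiency we construct a {\it double scroll}. Put $\psi=\pi\cW$.
Take $\Gamma$ for $0\le\chi\le\psi$, rotated such that its final tangent
points in the $x$-direction. Its end has the $x$-coordinate
$p_x+(\sin\psi)_+\le p_x+g(\psi)$. Continue it horizontally up to the
point $M$ with $M_x=p_x+g(\psi)$, and append the mirror image in the
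vertical through $M$. The resulting C-shaped arc has winding number $\cW$,
length $2G(\psi)$, and curvature between 0 and 1.

It remains to check that two points $P$, $Q$ separated by an arclength
$l\ge\pi$ are at least 2 apart. The support function
$h(\chi)=[\Gamma(\chi)-p]\cdot N(\chi)$ equals $k-\cos\chi$ on the odd
half turns and $k$ on the even ones. Thus $h(\chi+2\pi)=h(\chi)+2$ and
$h(\chi+\pi/2)=1+g(\chi)$. For $0\le\chi'\le\chi-\pi$,
\be
[\Gamma(\chi')-p]\cdot N(\chi)\le h(\chi)-2 .
\label{e:support}
\ee
Indeed, the derivative of the left side with respect to $\chi'$ has the
sign of $\sin(\chi-\chi')$. The maximum is therefore either 0, at
$\chi'=0$, or $h(\chi)-2j$, at $\chi'=\chi-2\pi j$ with $j\ge1$.

We distinguish three cases according to the rotation $\Delta$ of the
tangent from $P$ to $Q$. If $\Delta\le\pi$, projection on the bisector of
the two tangents gives
$$
|Q-P|\ge2\sin\frac\Delta2+(\pi-\Delta)\cos\frac\Delta2\ge2,
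$$
because the middle expression decreases in $\Delta$ and equals 2 at
$\Delta=\pi$. If $\Delta>\pi$ and both points lie on the same half,
(\ref{e:support}) gives $|Q-P|\ge2$ directly.

In the third case $P$ and $Q$ lie on the first and the second half, with
tangent angles $-\tau$ and $\beta$ and $\tau+\beta>\pi$. By symmetry we
may take $\tau\ge\beta$. Then (\ref{e:support}) with $\chi=\psi+\pi/2$
gives $M_x-P_x\ge1$. If $\beta\ge\pi/2$, likewise $Q_x-M_x\ge1$, and we
are done. If $\beta<\pi/2$, we use $P_y-M_y\ge1+\cos\beta$. For
$\tau\le\pi$ this follows from the curvature bound, which gives
$P_y-M_y\ge1-\cos\tau$. For $\tau>\pi$ it follows from (\ref{e:support})
with $\chi=\psi$. The curvature bound also shows that $Q-M$ has a
component of at least $1-\cos\beta$ along $(\sin\beta,-\cos\beta)$.
Projecting on this direction,
$$
|Q-P|\ge1-\cos\beta+\sin\beta+\cos\beta\,(1+\cos\beta)\ge2 .
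$$
The double scroll is therefore thick, and so is its subarc $\Gamma$.
Lengthening the straight part preserves these estimates and produces
every $\cS>\Smin(\cW)$. This completes the proof of (\ref{e:main}).

We can now compare with the Archimedean curve. From (\ref{e:Smin}), for
$\cW\ge0$,
\be
0\le\frac{\Smin}{\lambda}-\frac\pi2\cW(\cW+1)\le\cW+\frac\pi8 ,
\label{e:parabola}
\ee
whereas $\cS_A\ge\pi\lambda\cW^2$. Thus $\Smin<\cS_A$ for all $\cW\ge2$,
and $\Smin/\cS_A\to\frac12$ for large $\cW$. The Archimedean curve is not
a bound. For moderate winding the two curves are nevertheless close. At
$\cW=1,2,3$ one has $\Smin/\lambda\approx4.1,\,11.4,\,21.8$ and
$\cS_A/\lambda\approx3.4,\,12.9,\,28.6$.

A substantial violation of the Archimedean law requires two cores. If
$\cW>0$ and $\cS\le\kappa^2\pi\lambda\cW^2$ with $0<\kappa<1$, then
(\ref{e:tip}) gives $|\cW_p|,|\cW_q|\le\kappa\cW$. By (\ref{e:split})
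both $\cW_p$ and $\cW_q$ are then at least $(1-\kappa)\cW$.

The algorithm of \cite{RM} cuts a component without a vertex at its
point of least curvature. It would split the double scroll into two arms
with one core each. An arm that runs from a tip to a vertex is not cut
in this way, and room for a vertex costs little. Displace the double
scroll outward along its normal by a fixed distance $D$, and lengthen
its straight part by $2D$. This replaces $h$ by $h+D$, preserves the
estimates above, and frees a disk of radius $D$ in each core. The length
grows only by $2D(1+\pi\cW)$, which does not affect the limiting ratio
$\frac12$.

So far we have described stripes by their center lines. The measurements
in \cite{RM} are made on contour lines, and the enclosed components may
bulge and branch. We therefore consider a simple closed contour $C$ in
the plane and assume only that its reach is at least $\lambda/4$, as is
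the case for ideal stripes of width $\lambda/2$. We orient $C$
counterclockwise and define the even convex function
$$
\Psi(x)=\Smin\big((|x|-\tfrac12)_+\big).
$$

{\it Every subarc of $C$ whose tangent rotates by $2\pi w$ has a length
\be
\ell\ge\frac{\pi\lambda}{2}\,w+\Psi\!\left(w-\tfrac12\right),
\label{e:contour}
\ee
and this bound is sharp for every $w$.}

For the proof we again enlarge $C$ slightly, so that its reach is
$\rho>\frac12$. Let $\delta$ be the signed distance from $C$, positive
inside, and let $E=\{\delta\ge\frac12\}$. The boundary of $E$ is the
inner parallel curve of $C$, which is simple and has the same tangent
angles. The subarc corresponds to an arc $C'$ of $\partial E$ with length
$\ell-\pi w$.

The set $E$ has reach larger than 1. To see this, take $\zeta\notin E$ at
a distance less than $\frac12+\rho$ from $E$. Then
$-\rho<\delta(\zeta)<\frac12$, so $\delta$ is differentiable at $\zeta$.
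The normal of $C$ through $\zeta$ reaches $E$ after the distance
$\frac12-\delta(\zeta)$. Since $\delta$ is 1-Lipschitz, no point of $E$
is closer. Along any segment to an equally close point, $\delta$ must
increase at unit rate. Such a segment follows $\nabla\delta(\zeta)$, so
the nearest point is unique.

Let $\eta$ be a shortest path in $E$ between the ends of $C'$. Its
subarcs are also shortest paths. They therefore inherit (\ref{e:reach})
from $E$, and $\eta$ is a thick arc. By (\ref{e:main}),
\be
\ell-\pi w\ge{\rm length}(\eta)\ge\Smin(\cW_\eta),
\label{e:spine}
\ee
where $\cW_\eta$ is the winding number of $\eta$.

To relate $\cW_\eta$ to $w$, choose a smooth vector field $V$ that points
strictly into $E$ along $\partial E$. Displace $\eta(s)$ by
$\epsilon s(l-s)V(\eta(s))$, where $l$ is the length of $\eta$. For small
$\epsilon>0$ the displaced arc is simple and lies in the interior of $E$,
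except that it meets $\partial E$ transversally at its ends. Together
with $C'$ it bounds a region with two interior angles in $(0,\pi)$. By
the theorem of turning tangents their sum equals the rotation along $C'$
minus that along the displaced arc. Letting $\epsilon\to0$ gives
$w-1\le\cW_\eta\le w$. Thus $|\cW_\eta|\ge(|w-\frac12|-\frac12)_+$, and
(\ref{e:contour}) follows from (\ref{e:spine}).

For sharpness let $C$ be the boundary of the $\lambda/4$-neighborhood of
a double scroll with winding number $\cW_0>0$. Its reach is at least
$\lambda/4$, since at each point it has empty tangent disks of this
radius on both sides. Its inner side has $w=-\cW_0$ and
$\ell=\Smin(\cW_0)-\pi\cW_0$. Its outer side together with both caps has
$w=\cW_0+1$ and $\ell=\Smin(\cW_0)+\pi(\cW_0+1)$. Both give equality. For
$0\le w\le1$ the bound is the length of an arc of a circle of radius
$\lambda/4$.

In \cite{RM} an arm consists of two branches of a contour that start at
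a common tip. Let $2\pi w_+$ be the rotation along the branch that has the
component on its left, and $2\pi w_-$ that along the other branch. The
measured $\cS$ is the mean of their lengths, and $\cW=(w_++w_-)/2$. The
difference $\nu=w_+-w_-$ is the net number of turns of the contour around
the whole arm. It equals $\frac12$ for a stripe whose branches end in
parallel, and 1 for a complete contour cut into two branches. We apply
(\ref{e:contour}) with $w=w_+$ and with $w=-w_-$ and average. By the
convexity of $\Psi$,
\be
\cS\ge\Smin\big((|\cW|-\tfrac12)_+\big)+\frac{\pi\lambda}{4}\,\nu .
\label{e:arm}
\ee
This holds wherever the tip and the ends of the branches are placed. For
$\nu=1$ it is sharp for every $\cW$. Indeed, for $|\cW|>\frac12$ equality
holds for the contour just constructed, cut at the two ends of its inner
side. For $|\cW|<\frac12$ it holds for the circle, and $|\cW|=\frac12$ is
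a limiting case.

Finally, we turn to the distribution functions. For arms with $\nu\ge0$,
(\ref{e:arm}) and (\ref{e:parabola}) give
$\cS\ge\frac\pi2\lambda(\cW^2-\frac14)$. In any ensemble of such arms,
and for $w\ge\frac12$,
\be
{\rm Prob}\,(|\cW|\ge w)\le
{\rm Prob}\left(\cS\ge\tfrac\pi2\lambda\,(w^2-\tfrac14)\right).
\label{e:tail}
\ee
If the tail of the arclength is bounded by a multiple of
$e^{-\cS/\cS_0}$, the tail of the winding number is therefore bounded by
a multiple of $\exp(-\pi\lambda w^2/2\cS_0)$. The winding number has been
found to be roughly exponentially distributed \cite{EckeHu,RM}, with a
steeper decay at large $|\cW|$ \cite{RM}. By (\ref{e:tail}) such a
steepening must eventually occur whenever the arclength has an
exponential tail.

\section{Conclusion}
\label{s:conclusion}

We have determined which combinations of arclength and winding number a
stripe of given minimal wavelength can have. The exact boundary
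(\ref{e:Smin}) replaces the Archimedean estimate of \cite{RM}. It differs
from it already at leading order, because a stripe can distribute its
winding over two cores. For a single core the shortest stripe is the
two-center spiral, and the Archimedean coefficient is recovered. This
suggests recording the two windings $\cW_p$ and $\cW_q$ separately. They
require only the chords of the arm and its two end tangents, and they
distinguish a single spiral from a double scroll with the same $\cW$.

The contour bounds (\ref{e:contour}) and (\ref{e:arm}) apply directly to
the quantities that are extracted from snapshots. In an application
$\lambda$ should be taken as four times the reach of the contour. Close
to a reconnection of stripes the reach becomes small, and the bounds for
that contour become correspondingly weak.

Our results are geometric and involve neither simulations nor data. They
constrain the distribution of the winding number, but they do not
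determine its dependence on the Prandtl number or explain why the number
of spirals fluctuates less than in a Poisson distribution. Whether spiral
defect chaos actually produces arms with two well-developed cores is a
question about the dynamics. The splitting (\ref{e:split}) allows it to
be addressed with existing data.

\end{document}
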